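\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Is}{I_{\mathrm{s}}}
\newcommand{\It}{I_{\mathrm{t}}}
\newcommand{\Io}{I_{\mathrm{o}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the CLT for random Jacobi matrices]
{A short proof of the CLT for the characteristic polynomial of random Jacobi matrices}
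\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the central limit theorem of Augeri,
Butez and Zeitouni for the logarithm of the modulus of the characteristic
polynomial of random Jacobi matrices. The proof needs only four moments, and
applies to the G$\beta$E for every $\beta>0$.
\end{abstract}
\maketitle

\section{Introduction}
Augeri, Butez and Zeitouni \cite{ABZ} showed that, at a point of the bulk, the
logarithm of the modulus of the characteristic polynomial of a random Jacobi
matrix is asymptotically Gaussian. This paper gives an elementary proof of
their theorem in a few pages. The model is the following.

Given real sequences $(a_k)_{k\geq1}$ and $(b_k)_{k\geq1}$, let $J_n$ be the
symmetric tridiagonal matrix with diagonal entries $b_n,\ldots,b_1$ and
off-diagonal entries $a_{n-1},\ldots,a_1$.

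\begin{assumption}\label{ass}
The variables $b_1,g_1,b_2,g_2,\ldots$ are independent and centered, and their
fourth moments are uniformly bounded. For some $v>0$, both $b_k$ and $g_k$ have
variance $v+O(1/k)$. For a bounded deterministic sequence $(\kappa_k)$,
\begin{equation}\label{eq-a}
 a_k^2=k+\sqrt{k}\,g_{k+1}+\kappa_k,\qquad k\geq1.
\end{equation}
\end{assumption}

Write $D_n(z)=\det(z-J_n/\sqrt n)$, and set $\log0=-\infty$.

\begin{theorem}\label{theo-main}
Under Assumption \ref{ass}, for every $z\in(-2,2)\setminus\{0\}$,
\[
 \frac{\log|D_n(z)|-n(z^2/4-1/2)}{\sqrt{(v/2)\log n}}
\]
converges in law, as $n\to\infty$, to a standard Gaussian variable.
\end{theorem}

\begin{remark}[The hypotheses of \cite{ABZ}]
In \cite{ABZ} one has $a_{k-1}^2/\sqrt{k(k-1)}=1-c_k+g_k/\sqrt k$ with
deterministic $c_k=O(1/k)$. This is \eqref{eq-a} with
$\kappa_k=\sqrt{k(k+1)}(1-c_{k+1})-k=O(1)$. Thus Theorem \ref{theo-main}
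contains the main theorem of \cite{ABZ}. We do not use the further hypotheses
made there: exponential moments, absolutely continuous laws, and
$c_{k+1}-c_k=O(1/k^2)$.
\end{remark}

\begin{remark}[The G$\beta$E]
In the tridiagonal model of Dumitriu and Edelman \cite{DE}, $b_k$ is a centered
Gaussian of variance $2/\beta$ and $\beta a_k^2$ is a $\chi^2$ variable with
$\beta k$ degrees of freedom. Assumption \ref{ass} then holds with $v=2/\beta$
and $\kappa_k=0$.
\end{remark}

\subsection{Related work}
For the GUE, the theorem follows from the asymptotics of Krasovsky \cite{Kr}.
Tao and Vu \cite{TV} treated the point $z=0$ for the GOE and GUE through the
three-term recursion. Bourgade, Mody and Pain \cite{BMP} derived a
multi-dimensional CLT for $\beta$-ensembles from an optimal local law. Their
method uses the joint density of the eigenvalues, which is not available for
general Jacobi matrices.

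The proof in \cite{ABZ} divides the recursion into a scalar, a transition and
an oscillatory regime. These are analyzed, respectively, by two successive
linearizations and chaining, by a combinatorial expansion of matrix products,
and by a construction of random blocks. We take from \cite{ABZ} the division
into regimes, the observation that the drifts of the two outer regimes cancel,
and the idea of getting anti-concentration by linearizing the last steps.

Two later works are close to ours. Lambert and Paquette \cite{LP3} obtain a
martingale approximation of the log-characteristic polynomial, and hence the
CLT, for a class of Jacobi matrices that covers the G$\beta$E. Their results
are much finer than Theorem \ref{theo-main}, and rely on their earlier papers
\cite{LP1,LP2} for the first two regimes. In the oscillatory regime, our
variable $Z_k$ is essentially the exponential of their complex Pr\"ufer phase.
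Augeri and Zeitouni \cite{AZ} study the maximum of $\log|D_n|$ by block
methods, assuming exponential moments but no densities. As we do, they truncate
the noise, change basis in both outer regimes, freeze the basis in the
transition window, and track the weight of the contracting direction.

The use of Pr\"ufer variables, with summation by parts to remove oscillating
terms, is classical. See Kiselev, Last and Simon \cite{KLS} for decaying random
potentials, Breuer \cite{Br} for Jacobi matrices with growing coefficients, and
Killip \cite{Ki} and Valk\'o and Vir\'ag \cite{VV} for $\beta$-ensembles.

Our contribution is to arrange these ideas so that one exact identity and one
martingale serve for the whole recursion. The same Taylor expansion and the
same summation by parts apply on both sides of the turning point. The only
extra input in the scalar regime is a one-step inequality for a fourth moment,
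and the transition regime takes a few lines. No blocks, chaining, couplings or
scaling limits are needed. We quote only the martingale CLT and the
Berry--Esseen inequality, and state each where it is used.

\subsection{Notation}
Throughout, $n$ is large. The constants $C$, and those implicit in $\lesssim$,
$\asymp$ and $O(\cdot)$, are deterministic and depend only on $z$ and on the
constants in Assumption \ref{ass}. We let $\cF_k=\sigma(b_j,g_j:j\leq k)$ and
$\EE_k=\EE(\,\cdot\mid\cF_k)$, and write $\|\cdot\|_2$ for the $L^2$ norm. If
$X_k$ is complex valued and $\cF_{k+1}$-measurable, the variables
$X_k-\EE_kX_k$ are orthogonal, so that
\begin{equation}\label{eq-L2}
 \Big\|\sum_kX_k\Big\|_2\leq\sum_k\|\EE_kX_k\|_2
 +\Big(\sum_k\|X_k\|_2^2\Big)^{1/2}.
\end{equation}

\section{The recursion, its three regimes, and an overview of the proof}

Since $-J_n$ also satisfies Assumption \ref{ass}, we may take $z\in(0,2)$. Put
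$N=z^2n/4$, so that $N\asymp n-N\asymp n$. The determinants
$\phi_k=\det(z\sqrt n-J_k)$ satisfy
\begin{equation}\label{eq-rec}
 \phi_{k+1}=(2\sqrt N-b_{k+1})\phi_k-a_k^2\phi_{k-1},\qquad 0\leq k<n,
\end{equation}
with $\phi_0=1$ and $a_0=\kappa_0=0$, and $D_n(z)=n^{-n/2}\phi_n$. The value of
$\phi_{-1}$ is immaterial, and we choose $\phi_{-1}=1/(2\sqrt N)$.

\subsection{Regimes and coordinates}
When $b_{k+1}=0$ and $a_k^2=k$, the characteristic roots of \eqref{eq-rec} are
$\sqrt N\pm\sqrt{N-k}$. They collide at the turning point $k=N$. Set
\[
 L=\log\log n,\qquad \ell=(nL^2)^{1/3},\qquad K=\lfloor N-\ell\rfloor,\qquad
 h_k=\max(|N-k|,\ell).
\]
The steps $k\to k+1$ fall into the \emph{scalar}, \emph{transition} and
\emph{oscillatory} regimes
\[
 \Is=\{0\leq k<K\},\qquad \It=\{K\leq k<N+\ell\},\qquad
 \Io=\{N+\ell\leq k<n\}.
\]
We write $I=\Is\cup\Io$. Note that $\sqrt n\,\ell^{-3/2}=1/L$, that
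$n^{1/3}\leq h_k\leq n$ for $0\leq k\leq n$, and that
\begin{equation}\label{eq-sums}
 \sum_{k<n}h_k^{-p}\lesssim\ell^{1-p}\quad(\text{for fixed }p>1),\qquad
 \sum_{k\in I'}\frac1{h_k}=\log\frac n\ell+O(1)\quad(I'=\Is\text{ or }\Io).
\end{equation}
Errors will be measured by $\veps_k=(nh_k)^{-1/2}+h_k^{-3/2}$, which satisfies
$\veps_k\lesssim1/h_k$ and $\sum_{k<n}\veps_k\lesssim1$.

We first truncate the noise. Replace each of $b_{k+1},g_{k+1}$ by $0$ if its
modulus exceeds $h_k^{1/3}$, and redefine $a_k^2$ by \eqref{eq-a}; the sign of
$a_k^2$ will play no role. This changes $\phi_n$ with probability at most
$C\sum_kh_k^{-4/3}=o(1)$, so we work with the truncated variables from now on.
By the fourth moment bound, each $x\in\{b_{k+1},g_{k+1}\}$ now satisfies
\begin{equation}\label{eq-noise}
 |x|\leq h_k^{1/3},\qquad \EE x^4\lesssim1,\qquad |\EE x|\lesssim1/h_k,\qquad
 \Var\,x=v+O(h_k\veps_k).
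\end{equation}
Indeed, the error in the variance is $O(1/(k+1)+h_k^{-2/3})$, and
$1/(k+1)\lesssim\sqrt{h_k/n}$ because $\max(k,h_k)\gtrsim n$.

Next we regularize the roots. For $0\leq k\leq n$, let
\[
 \omega_k=\begin{cases}\sqrt{h_k},&k\leq K,\\ i\sqrt{h_k},&k>K,\end{cases}
 \qquad \lambda_k=\sqrt N+\omega_k,\qquad \mu_k=\sqrt N-\omega_k,\qquad
 \rho_k=\frac{\mu_k}{\lambda_k}.
\]
For $k\in I$ we have $\omega_k^2=N-k$ and $\lambda_k\mu_k=k$. For all $k$,
\begin{equation}\label{eq-rho}
 |\lambda_k|\asymp\sqrt n,\qquad|\rho_k|\leq1,\qquad
 |1-\rho_k|=|2\omega_k/\lambda_k|\asymp\sqrt{h_k/n}.
\end{equation}
Our coordinates are the \emph{amplitude} $Z_k$ and the \emph{direction} $w_k$,
defined by
\[
 Z_k=\phi_k-\mu_k\phi_{k-1},\qquad Y_k=\phi_k-\lambda_k\phi_{k-1},\qquad
 w_k=Y_k/Z_k.
\]
They are $\cF_k$-measurable, $Z_0=1$, $w_0=0$, and when $Z_k\neq0$,
\begin{equation}\label{eq-inv}
 \phi_{k-1}=Z_k\,\frac{1-w_k}{2\omega_k},\qquad
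 \phi_k=\lambda_kZ_k\,\frac{1-\rho_kw_k}{2\omega_k}.
\end{equation}
For $k\leq K$, $w_k$ is real. For $k>K$ we have $Y_k=\overline{Z_k}$, and hence
$|w_k|=1$.

\subsection{Overview of the proof}
As long as $|w_k|\leq1$, each step multiplies $Z_k$ by $\lambda_k$ times a
small perturbation of $1$; the one exception is the step $k=K$, which costs a
bounded factor. Taking logarithms gives a martingale and a drift. The drift and
the conditional variances are polynomials of degree two in $w_k$, divided by
$N-k$. Now $w_{k+1}$ is close to $\rho_kw_k$, so the direction contracts in the
scalar regime and rotates in the oscillatory one. In both cases, summation by
parts removes the terms in $w_k$ and $w_k^2$. The remaining drift is a multiple
of $\sum_{k\in I}1/(N-k)$, which is bounded. Finally, an anti-concentration
estimate lets us pass from $Z_n$ to $\phi_n$.

\subsection{Auxiliary propositions and proof of Theorem \ref{theo-main}}
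Let $\tau$ be the first $k\leq n$ at which $Z_k=0$ or $|w_k|>1$, with
$\tau=\infty$ if there is none. We write $X=O_2(x)$ if
$\|X\one_{\{\tau=\infty\}}\|_2\lesssim x$. Define the martingale sum
\[
 M_n=\sum_{k\in I,\ k<\tau}(\Re\sigma_k)\,\zeta_k,\qquad
 \sigma_k=\frac{1-w_k}{2\omega_k},\qquad
 \zeta_k=b_{k+1}+g_{k+1}-\EE(b_{k+1}+g_{k+1}).
\]

\begin{proposition}[Expansion]\label{prop-exp}
On $\{\tau=\infty\}$,
\[
 \log|Z_n|=\sum_{k=0}^{n-1}\log|\lambda_k|-M_n
 -\Re\sum_{k\in I}\frac{(1-w_k)+v(1-w_k)^2}{4(N-k)}+O_2(L).
\]
\end{proposition}

\begin{proposition}[Stability]\label{prop-stab}
$\PP(\tau<\infty)\lesssim1/L$.
\end{proposition}

\begin{proposition}[Averaging]\label{prop-av}
For $p\in\{1,2\}$ and $I'\in\{\Is,\Io\}$, we have
$\sum_{k\in I'}w_k^p/h_k=O_2(1/L)$.
\end{proposition}

\begin{proposition}[Anti-concentration]\label{prop-anti}
$\PP\big(\tau=\infty,\ |1-\rho_nw_n|\leq1/\log n\big)\to0$.
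\end{proposition}

Proposition \ref{prop-exp} is proved in Section \ref{sec-amp}, and the other
three in Section \ref{sec-dir}.

\begin{proof}[Proof of Theorem \ref{theo-main}]
We evaluate in turn the three terms in Proposition \ref{prop-exp}.

\emph{The centering.} Let $f(x)=\log(\sqrt N+\sqrt{N-x})$ on $[0,N]$ and
$f(x)=\frac12\log x$ on $[N,n]$. Then $\log|\lambda_k|=f(k)$ on $I$, while on
$\It$ both quantities are $\frac12\log N+O(\sqrt{\ell/n})$. Since
$\ell\sqrt{\ell/n}=L$, the total variation of $f$ is $O(1)$, and
$\int_0^1\log(1+\sqrt x)\,dx=\frac12$, we get
\[
 \sum_{k=0}^{n-1}\log|\lambda_k|=\int_0^nf(x)\,dx+O(L)
 =\frac n2\log n-\frac n2+N+O(L).
\]

\emph{The drift.} We have $N-k=h_k$ on $\Is$ and $N-k=-h_k$ on $\Io$. By
Proposition \ref{prop-av} and \eqref{eq-sums}, the sum over $I$ in Proposition
\ref{prop-exp} equals
\[
 \frac{1+v}4\Big(\sum_{k\in\Is}\frac1{h_k}-\sum_{k\in\Io}\frac1{h_k}\Big)
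 +O_2(1)=O_2(1).
\]

\emph{The martingale.} By \eqref{eq-noise},
$\EE\zeta_k^2=2v+O(h_k\veps_k)$. Also,
\[
 (\Re\sigma_k)^2=\frac{(1-w_k)^2}{4h_k}\quad\text{on }\Is,\qquad
 (\Re\sigma_k)^2=\frac{(\Im w_k)^2}{4h_k}=\frac{1-\Re(w_k^2)}{8h_k}
 \quad\text{on }\Io.
\]
By Proposition \ref{prop-av} and \eqref{eq-sums} again, the sum of the
conditional variances of the increments of $M_n$ is
\[
 2v\Big(\frac14+\frac18\Big)\log\frac n\ell+O_2(1)=\frac v2\log n+O_2(L).
\]
The increments are $O(\ell^{-1/6})$. The martingale CLT
\cite[Theorem 35.12]{Bi} states that the row sums of a martingale difference
array converge in law to a standard Gaussian if the sums of conditional
variances tend to $1$ in probability and Lindeberg's condition holds. As
$\PP(\tau=\infty)\to1$ by Proposition \ref{prop-stab}, it applies to
$-M_n/\sqrt{(v/2)\log n}$.

To conclude, \eqref{eq-inv} gives $|\phi_n|\asymp|Z_n|\,|1-\rho_nw_n|$ on
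$\{\tau=\infty\}$. By Propositions \ref{prop-stab} and \ref{prop-anti},
$\log|\phi_n|=\log|Z_n|+O(L)$ with probability tending to $1$. Therefore
\[
 \frac1L\Big(\log|D_n(z)|-n\Big(\frac{z^2}4-\frac12\Big)+M_n\Big)
\]
is bounded in probability. Since $L=o(\sqrt{\log n})$, the theorem follows.
\end{proof}

\section{The amplitude -- proof of Proposition \ref{prop-exp}}\label{sec-amp}

\subsection{One step of the recursion}
Throughout this subsection, $0\leq k<n$ and we work on the event
$\{k<\tau\}\in\cF_k$, where $Z_k\neq0$ and $|w_k|\leq1$. Set
\begin{equation}\label{eq-xi}
 \xi_k=\frac1{2\omega_k}\Big((1-\rho_kw_k)\,b_{k+1}
 +(1-w_k)\,\frac{a_k^2-\lambda_k\mu_k}{\lambda_k}\Big),\qquad
 \delta_k=\frac{\omega_{k+1}-\omega_k}{2\omega_k}\,(1-\rho_kw_k).
\end{equation}
Here $\xi_k$ carries the noise, and $\delta_k$ comes from the change of
coordinates between times $k$ and $k+1$. Let
$e_k=b_{k+1}\phi_k+(a_k^2-\lambda_k\mu_k)\phi_{k-1}$. Since
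$\lambda_k+\mu_k=2\sqrt N$, the recursion \eqref{eq-rec} gives
\[
 Z_{k+1}=\lambda_kZ_k-e_k+(\omega_{k+1}-\omega_k)\phi_k,\qquad
 Y_{k+1}=\mu_kY_k-e_k-(\omega_{k+1}-\omega_k)\phi_k.
\]
Substituting \eqref{eq-inv}, we obtain the identity on which the proof rests:
\begin{equation}\label{eq-step}
 Z_{k+1}=\lambda_kZ_k\,(1-\xi_k+\delta_k),\qquad
 Y_{k+1}=\lambda_kZ_k\,(\rho_kw_k-\xi_k-\delta_k).
\end{equation}

\begin{lemma}\label{lem-step}
On $\{k<\tau\}$ the following hold.
\begin{itemize}
\item[(i)] $|\xi_k|\lesssim h_k^{-1/6}$, $\EE_k|\xi_k|^4\lesssim h_k^{-2}$, and
$\frac12\leq|1-\xi_k+\delta_k|\leq2$. If $k\neq K$, then
$|\delta_k|\lesssim1/h_k$.
\item[(ii)] If $k\in\It$, then $|\EE_k\xi_k|\lesssim L/\ell$.
\item[(iii)] If $k\in I$, then
\[
 \delta_k=-\frac{1-w_k}{4(N-k)}+O(\veps_k),\qquad \xi_k=\sigma_k\zeta_k+r_k,
\]
where $|\EE_kr_k|\lesssim\veps_k$ and $\EE_k|r_k|^2\lesssim1/n$.
\end{itemize}
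\end{lemma}

\begin{proof}
The difference $a_k^2-\lambda_k\mu_k-\sqrt k\,g_{k+1}$ is deterministic. It is
$O(1)$ on $I$ and $O(\ell)$ on $\It$. Hence
$|\xi_k|\lesssim(1+|b_{k+1}|+|g_{k+1}|)/\sqrt{h_k}$, and \eqref{eq-noise} gives
the two bounds on $\xi_k$ in (i). For $k\in\It$ it also gives
$|\EE_k\xi_k|\lesssim\ell^{-3/2}+\sqrt{\ell/n}\lesssim L/\ell$, which is (ii).

If $k\neq K$, then $\omega_{k+1}/\omega_k=\sqrt{h_{k+1}/h_k}=1+O(1/h_k)$, so
$|\delta_k|\lesssim1/h_k$. If $k=K$, then $\omega_{k+1}/\omega_k=i+o(1)$ and
$x=\rho_Kw_K$ lies in $[-1,1]$, so
\[
 |1+\delta_K|=\Big|\frac{1+x}2+i\,\frac{1-x}2\Big|+o(1)
 =\sqrt{\frac{1+x^2}2}+o(1).
\]
In both cases $\frac12\leq|1-\xi_k+\delta_k|\leq2$, completing the proof of
(i).

Let $k\in I$. Then
\[
 \frac{\omega_{k+1}}{\omega_k}=1-\frac1{2(N-k)}+O(h_k^{-2}),\qquad
 \rho_k=1+O\big(\sqrt{h_k/n}\big),\qquad
 \frac{\sqrt k}{\lambda_k}=1+O\big(\sqrt{h_k/n}\big),
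\]
where the last estimate uses $|\sqrt k-\sqrt N|\leq\sqrt{h_k}$. This gives the
formula for $\delta_k$. It also shows that
$r_k=\alpha b_{k+1}+\alpha'g_{k+1}+\alpha''$, with $\cF_k$-measurable
coefficients $\alpha,\alpha'=O(n^{-1/2})$ and
\[
 \alpha''=\frac{\sigma_k\kappa_k}{\lambda_k}+\sigma_k\EE(b_{k+1}+g_{k+1})
 =O(\veps_k).
\]
The bounds on $r_k$ follow from \eqref{eq-noise} and $\veps_k^2\lesssim1/n$.
\end{proof}

By \eqref{eq-step} and (i), $Z_{k+1}\neq0$ on $\{k<\tau\}$. So if
$\tau<\infty$, then $w_\tau$ is defined and $|w_\tau|>1$, which forces
$\tau\leq K$. In particular,
\begin{equation}\label{eq-tau}
 \{\tau=\infty\}=\{\tau>K\}\in\cF_K.
\end{equation}

\subsection{Summing the logarithms}
\begin{proof}[Proof of Proposition \ref{prop-exp}]
Set $T_k=\log|1-\xi_k+\delta_k|$ for $k<\tau$, and $T_k=0$ otherwise. On
$\{\tau=\infty\}$, \eqref{eq-step} gives
$\log|Z_n|=\sum_{k<n}(\log|\lambda_k|+T_k)$.

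\emph{The transition regime.} By Lemma \ref{lem-step}(i), $T_K=O(1)$. For the
other $k\in\It$ we have $T_k=-\Re\xi_k+O(|\xi_k|^2+1/\ell)$ on $\{k<\tau\}$.
Thus $|\EE_kT_k|\lesssim L/\ell$ and $\EE_kT_k^2\lesssim1/\ell$, by (i) and
(ii). There are $O(\ell)$ such terms, so \eqref{eq-L2} gives
$\|\sum_{k\in\It}T_k\|_2\lesssim L$.

\emph{The scalar and oscillatory regimes.} Let $k\in I$ and $k<\tau$. Taylor's
formula gives
\[
 T_k=\Re\big(-\xi_k+\delta_k-\tfrac12\xi_k^2\big)+O(|\xi_k|^3+h_k^{-3/2}).
\]
Using Lemma \ref{lem-step}(iii) and $\sigma_k^2=(1-w_k)^2/(4(N-k))$, we rewrite
this as
\[
 T_k=-(\Re\sigma_k)\zeta_k-\Re\frac{(1-w_k)+v(1-w_k)^2}{4(N-k)}+R_k,
\]
where
\[
 R_k=-\Re\big(r_k+\tfrac12\xi_k^2-v\sigma_k^2\big)+O(|\xi_k|^3+\veps_k).
\]
By (iii), \eqref{eq-noise} and the Cauchy--Schwarz inequality,
\[
 \EE_k\xi_k^2=\sigma_k^2\,\EE\zeta_k^2+O\big((nh_k)^{-1/2}\big)
 =2v\sigma_k^2+O(\veps_k).
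\]
With (i) and (iii), this yields $|\EE_kR_k|\lesssim\veps_k$ and
$\EE_kR_k^2\lesssim1/n+h_k^{-2}$. Both bounds have sum $O(1)$, so
$\|\sum_{k\in I}R_k\one_{\{k<\tau\}}\|_2\lesssim1$ by \eqref{eq-L2}.
\end{proof}

\section{The direction -- proofs of Propositions \ref{prop-stab}--\ref{prop-anti}}
\label{sec-dir}

For $k\in I$ and $k<\tau$, dividing the two identities in \eqref{eq-step} gives
$w_{k+1}=\rho_kw_k+\Delta_k$, where
\begin{equation}\label{eq-Delta}
 \Delta_k=-\frac{(1-\rho_kw_k)\xi_k+(1+\rho_kw_k)\delta_k}{1-\xi_k+\delta_k}
 =-(1-\rho_kw_k)\xi_k+O\big(|\xi_k|^2+1/h_k\big).
\end{equation}
By Lemma \ref{lem-step},
\begin{equation}\label{eq-mom}
 |\EE_k\Delta_k|\lesssim1/h_k,\qquad \EE_k|\Delta_k|^2\lesssim1/h_k,\qquad
 \EE_k|\Delta_k|^4\lesssim1/h_k^2.
\end{equation}

\subsection{Stability in the scalar regime}
\begin{proof}[Proof of Proposition \ref{prop-stab}]
Let $k\in\Is$ and $k<\tau$. Then $w_k$ and $\Delta_k$ are real, $|w_k|\leq1$,
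and $0\leq\rho_k<1$. Apply the inequality
$(x+y)^4\leq x^4+4x^3y+8x^2y^2+3y^4$ with $x=\rho_kw_k$ and $y=\Delta_k$. By
\eqref{eq-mom},
\[
 \EE_kw_{k+1}^4-w_k^4
 \leq-(1-\rho_k)w_k^4+\frac{Cw_k^2}{h_k}+\frac C{h_k^2}
 \leq\frac{C^2}{4(1-\rho_k)h_k^2}+\frac C{h_k^2},
\]
where we maximized a quadratic polynomial in $w_k^2$. By \eqref{eq-rho}, the
right side is $O(\sqrt n\,h_k^{-5/2})$. Since $w_0=0$, summing over
$k<\tau\wedge K$ and using \eqref{eq-tau} gives
\[
 \PP(\tau<\infty)\leq\EE\,w_{\tau\wedge K}^4
 \lesssim\sqrt n\sum_kh_k^{-5/2}\lesssim\sqrt n\,\ell^{-3/2}=1/L.\qedhere
\]
\end{proof}

\subsection{Summation by parts}
\begin{proof}[Proof of Proposition \ref{prop-av}]
For $k\in I'$ and $k<\tau$, let $X_k=w_{k+1}^p-\rho_k^pw_k^p$. This equals
$\Delta_k$ if $p=1$ and $2\rho_kw_k\Delta_k+\Delta_k^2$ if $p=2$. In both cases
\eqref{eq-mom} gives $|\EE_kX_k|+\EE_k|X_k|^2\lesssim1/h_k$. We write
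\begin{equation}\label{eq-abel}
 \frac{w_k^p}{h_k}=q_k\,(w_k^p-w_{k+1}^p)+q_kX_k,\qquad
 q_k=\frac1{h_k(1-\rho_k^p)}.
\end{equation}
Explicitly,
\[
 q_k=\frac{\sqrt N+\omega_k}{2\omega_kh_k}\quad(p=1),\qquad
 q_k=\frac{(\sqrt N+\omega_k)^2}{4\sqrt N\,\omega_kh_k}\quad(p=2).
\]
So on $I'$, $q_k$ is a linear combination, with bounded constant coefficients,
of $\sqrt N\,h_k^{-3/2}$, $h_k^{-1}$ and $(Nh_k)^{-1/2}$. Each of these
sequences is monotone on $I'$ and is $O(\sqrt n\,h_k^{-3/2})$. Hence
$|q_k|\lesssim\sqrt n\,h_k^{-3/2}\leq1/L$, and the total variation of $(q_k)$
on $I'$ is $O(1/L)$.

On $\{\tau=\infty\}$ all $|w_k|$ are at most $1$, so summation by parts gives
$\sum_{k\in I'}q_k(w_k^p-w_{k+1}^p)=O(1/L)$. For the other term in
\eqref{eq-abel}, \eqref{eq-L2} and \eqref{eq-sums} give
\[
 \Big\|\sum_{k\in I'}q_kX_k\one_{\{k<\tau\}}\Big\|_2
 \lesssim\sqrt n\sum_kh_k^{-5/2}+\Big(n\sum_kh_k^{-4}\Big)^{1/2}
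 \lesssim1/L.\qedhere
\]
\end{proof}

\subsection{Anti-concentration at the last step}
The Berry--Esseen inequality \cite[Chapter V]{Pe} implies the following. If
$S=\sum_jx_j$ is a finite sum of independent real variables with variance
$s^2>0$, then for every interval $A$,
\begin{equation}\label{eq-BE}
 \PP(S\in A)\lesssim\frac{|A|}s+\frac1{s^3}\sum_j\EE|x_j-\EE x_j|^3.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-anti}]
Let $t=1/\log n$ and $m=n-\lceil tn\rceil$. For $m\leq k<n$ we have $k\in\Io$,
$h_k\asymp n$, $|\rho_k|=1$ and $|1-\rho_k|\asymp1$. We condition on $\cF_m$
and work on $\{\tau=\infty\}$, which belongs to $\cF_m$ by \eqref{eq-tau}. All
norms and probabilities below are conditional ones.

Let $u_m=w_m$ and $u_{k+1}=\rho_ku_k$. These are $\cF_m$-measurable points of
the unit circle, and
\begin{equation}\label{eq-wu}
 \frac{w_k}{u_k}=1+\sum_{j=m}^{k-1}\frac{\Delta_j}{u_{j+1}},\qquad
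 m\leq k\leq n.
\end{equation}
By \eqref{eq-L2} and \eqref{eq-mom}, $\|w_k-u_k\|_2\lesssim\sqrt t$. By
\eqref{eq-xi} and \eqref{eq-Delta},
\[
 \Delta_k=B_k(w_k)\,b_{k+1}+G_k(w_k)\,g_{k+1}+O(|\xi_k|^2+1/n),
\]
where
\[
 B_k(w)=-\frac{(1-\rho_kw)^2}{2\omega_k},\qquad
 G_k(w)=-\frac{\sqrt k\,(1-\rho_kw)(1-w)}{2\omega_k\lambda_k}.
\]
These polynomials and their derivatives are $O(n^{-1/2})$ on the unit disc.
Consequently $X_k=\Delta_k-B_k(u_k)b_{k+1}-G_k(u_k)g_{k+1}$ satisfies
$|\EE_kX_k|\lesssim1/n$ and $\|X_k\|_2^2\lesssim t/n$. By \eqref{eq-L2},
\[
 R:=\Im\sum_{k=m}^{n-1}\frac{X_k}{u_{k+1}}\quad\text{satisfies}\quad
 \|R\|_2\lesssim t.
\]
Since $-(1-u)^2/u=|1-u|^2$ when $|u|=1$, taking imaginary parts in
\eqref{eq-wu} gives
\[
 \Im\frac{w_n}{u_n}=-S+S'+R,\qquad
 S=\sum_{k=m}^{n-1}\frac{|1-u_{k+1}|^2}{2\sqrt{h_k}}\,b_{k+1},
\]
where $S'$ is a linear combination of $g_{m+1},\ldots,g_n$ with
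$\cF_m$-measurable coefficients. In particular, $S$ and $S'$ are conditionally
independent.

As $|u_{k+1}-u_k|=|1-\rho_k|\gtrsim1$, at least one of any two consecutive
$u_k$'s is at distance $\gtrsim1$ from $1$. Hence $\Var\,S\gtrsim t$. The third
absolute central moments of the terms of $S$ have sum $O(t/\sqrt n)$.

Suppose that $|1-\rho_nw_n|\leq t$, that is,
$|w_n/u_n-1/(\rho_nu_n)|\leq t$. Then either $|R|>t^{3/4}$, or $S$ lies within
$2t^{3/4}$ of $S'-\Im(1/(\rho_nu_n))$. Chebyshev's inequality and
\eqref{eq-BE}, applied conditionally on $S'$, bound the probability of these
alternatives by
\[
 C\big(t^{1/2}+t^{1/4}+(nt)^{-1/2}\big).
\]
This bound is deterministic and tends to $0$, which proves the proposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABZ} F.~Augeri, R.~Butez and O.~Zeitouni,
\emph{A CLT for the characteristic polynomial of random Jacobi matrices, and
the G$\beta$E}, Probab. Theory Related Fields \textbf{186} (2023), 1--89;
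arXiv:2011.06870.

\bibitem{AZ} F.~Augeri and O.~Zeitouni,
\emph{Maximum of the characteristic polynomial of random Jacobi matrices},
arXiv:2512.13289.

\bibitem{Bi} P.~Billingsley,
\emph{Probability and Measure}, 3rd ed., Wiley, 1995.

\bibitem{BMP} P.~Bourgade, K.~Mody and M.~Pain,
\emph{Optimal local law and central limit theorem for $\beta$-ensembles},
Comm. Math. Phys. \textbf{390} (2022), 1017--1079.

\bibitem{Br} J.~Breuer,
\emph{Spectral and dynamical properties of certain random Jacobi matrices with
growing parameters}, arXiv:0708.0670.

\bibitem{DE} I.~Dumitriu and A.~Edelman,
\emph{Matrix models for beta ensembles},
J. Math. Phys. \textbf{43} (2002), 5830--5847.

\bibitem{Ki} R.~Killip,
\emph{Gaussian fluctuations for $\beta$ ensembles},
Int. Math. Res. Not. (2008); arXiv:math/0703140.

\bibitem{KLS} A.~Kiselev, Y.~Last and B.~Simon,
\emph{Modified Pr\"ufer and EFGP transforms and the spectral analysis of
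one-dimensional Schr\"odinger operators},
Comm. Math. Phys. \textbf{194} (1998), 1--45.

\bibitem{Kr} I.~Krasovsky,
\emph{Correlations of the characteristic polynomials in the Gaussian unitary
ensemble or a singular Hankel determinant},
Duke Math. J. \textbf{139} (2007), 581--619.

\bibitem{LP1} G.~Lambert and E.~Paquette,
\emph{Strong approximation of Gaussian $\beta$-ensemble characteristic
polynomials: the hyperbolic regime}, arXiv:2001.09042.

\bibitem{LP2} G.~Lambert and E.~Paquette,
\emph{Strong approximation of Gaussian $\beta$-ensemble characteristic
polynomials: the edge regime and the stochastic Airy function},
arXiv:2009.05003.

\bibitem{LP3} G.~Lambert and E.~Paquette,
\emph{Bulk asymptotics of the Gaussian $\beta$-ensemble characteristic
polynomial}, arXiv:2508.01458.

\bibitem{Pe} V.~V.~Petrov,
\emph{Sums of Independent Random Variables}, Springer, 1975.

\bibitem{TV} T.~Tao and V.~Vu,
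\emph{A central limit theorem for the determinant of a Wigner matrix},
Adv. Math. \textbf{231} (2012), 74--101.

\bibitem{VV} B.~Valk\'o and B.~Vir\'ag,
\emph{Continuum limits of random matrices and the Brownian carousel},
Invent. Math. \textbf{177} (2009), 463--508.

\end{thebibliography}

\end{document}
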